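\documentclass{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\dr}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vPhi}{\vec{\Phi}}
\newcommand{\vPsi}{\vec{\Psi}}
\newcommand{\vphi}{\vec{\phi}}
\newcommand{\vxi}{\vec{\xi}}
\newcommand{\vnu}{\vec{\nu}}
\newcommand{\vH}{\vec{H}}
\newcommand{\vII}{\vec{\mathrm{I\!I}}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
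\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator*{\osc}{osc}

\title{A short construction of the harmonic atlas of a weak immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martino and Rivi\`ere proved that a weak immersion of a closed manifold of even dimension $n\geq4$, with second fundamental form in $W^{\frac n2-1,2}$, has an atlas of harmonic coordinates with continuous metric and $C^1$ transition maps, and that the resulting $C^1$ manifold is diffeomorphic to the initial one. We give a short proof, by applying the Bochner formula to the harmonic replacement of a linear projection of the immersion. It needs no Coulomb frames, no extension of the immersion and no Morse theory. It works in every dimension $n\geq3$ as soon as the second derivatives lie in the Lorentz space $L^{(n,2)}$. Iterating the construction gives the quantitative form of the theorem, with constants depending only on the dimensions.
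\end{abstract}

\section{Introduction}

Generalized Willmore energies of immersions $\vPhi\colon\Sigma^n\to\R^d$, with $n$ even, are modelled on the scale-invariant functional
\[
\Er(\vPhi;U):=\sum_{i=0}^{\frac n2-1}\int_U\big|\nabla^i\vII\big|_g^{\frac n{i+1}}\,d\vol_g ,
\]
where $g=g_{\vPhi}$ is the induced metric and $\vII$ is the second fundamental form. The natural space for $\vPhi$ is $W^{\frac n2+1,2}$, which just fails to embed in $C^1$. The metric may thus be discontinuous, and a first task in the analysis of these energies is to find better coordinates.

\begin{defi}
Let $(\Sigma,h)$ be a closed smooth Riemannian manifold of dimension $n<d$. The space of weak immersions $\I_{k,p}(\Sigma;\R^d)$ consists of the maps $\vPhi\in W^{k+2,p}(\Sigma;\R^d)$ such that $c^{-1}h\leq g_{\vPhi}\leq c\,h$ almost everywhere for some $c\geq1$. Replacing $L^p$ by the Lorentz space $L^{(p,q)}$ defines $\I_{k,(p,q)}(\Sigma;\R^d)$.
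\end{defi}

For surfaces, good coordinates come from the works of Toro \cite{Toro}, M\"uller--\v Sver\'ak \cite{MS} and H\'elein \cite{Helein}. In even dimension $n\geq4$, they were obtained by Martino and Rivi\`ere \cite[Theorem 1.2]{MR}, and they underlie the regularity theory of critical immersions \cite{Lan}. Since $\I_{\frac n2-1,2}\subset\I_{0,(n,2)}$, the theorem of Martino and Rivi\`ere is contained in the following statement.

\begin{theorem}\label{th:main}
Let $\Sigma$ be a closed manifold of dimension $n\geq3$ and $\vPhi\in\I_{0,(n,2)}(\Sigma;\R^d)$. Then $\Sigma$ has a finite atlas of harmonic coordinates in which $g_{\vPhi}$ is of class $W^{2,(\frac n2,1)}$, hence continuous, and whose transition maps are of class $W^{3,(\frac n2,1)}$, hence $C^1$. The $C^1$ manifold defined by this atlas is $C^1$-diffeomorphic to $\Sigma$ with its initial structure.
\end{theorem}

The proof in \cite{MR}, the only one we know of, first treats smooth immersions. After establishing volume bounds, it cuts the immersion along a well-chosen sphere, proves that the slice is a union of graphs, and attaches flat ends. It identifies the topology of the pieces by the Chern--Lashof method and Morse theory. The coordinates are then supplied by the companion paper \cite{MR2}, which builds them from Coulomb frames. Finally, weak immersions are reached through the strong convergence of the atlases of an approximating sequence.

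We avoid all these steps by estimating the metric before knowing that we have coordinates. Let $u^1,\dots,u^n$ be harmonic functions, and let $G^{ab}=\langle du^a,du^b\rangle_g$ be their Gram matrix. The Bochner formula reads
\begin{equation}\label{eq:Bochner}
\tfrac12\Delta_gG^{ab}=\langle\nabla^2u^a,\nabla^2u^b\rangle_g+\Ric(\nabla u^a,\nabla u^b).
\end{equation}
This is a scalar identity, so it can be used in the initial coordinates. If $\dr^2\vPhi$ has size $\eta$ in $L^{(n,2)}$, linear theory shows that the right-hand side has size $\eta^2$ in $L^{(\frac n2,1)}$. Hence $G$ is continuous and, for a natural choice of $u$, within $C\eta^2$ of the identity. Then $u$ is a coordinate system and $G$ is the inverse metric. The diffeomorphism is obtained by mollifying the identity map.

The gain from $\eta$ to $\eta^2$ allows us to repeat the construction, doubling the radius each time. This removes all dependence on the initial parametrization. In the next statement, $B_g(x,r)$ is the intrinsic ball, $\B_r$ is the Euclidean ball of $\R^n$ centred at $0$, and we use the dilation-invariant norm
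\[
[f]_{\Or}:=\|f\|_{L^\infty(\Or)}+\|\dr f\|_{L^{(n,1)}(\Or)}+\|\dr^2f\|_{L^{(\frac n2,1)}(\Or)},\qquad \Or\subset\R^n\text{ open}.
\]

\begin{theorem}\label{th:size}
For $d>n\geq3$, there exist $\eps_0,C>0$ depending only on $n$ and $d$ with the following property. Let $\vPhi\in\I_{0,(n,2)}(\Sigma;\R^d)$, $x_0\in\Sigma$, $r>0$ and $0<\eps\leq\eps_0$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\|\vII\|_{L^{(n,2)}(B_g(x_0,r))}\leq\eps$;
\item[(b)] $n$ is even, $\vPhi\in\I_{\frac n2-1,2}(\Sigma;\R^d)$ and $\Er(\vPhi;B_g(x_0,r))\leq\eps^n$.
\end{enumerate}
Then there is a harmonic chart $\vp\colon\B_{r/5}\to\Sigma$ with $\vp(0)=x_0$ such that
\[
[\vp^*g-\delta]_{\B_{r/5}}\leq C\eps^2,\qquad\|\dr^2(\vPhi\circ\vp)\|_{L^{(n,2)}(\B_{r/5})}\leq C\eps,
\]
and $\vPhi\circ\vp$ is a bi-Lipschitz embedding of $\B_{r/10}$.
\end{theorem}

From this we recover, in Theorem \ref{th:Atlas}, the detailed version \cite[Theorem 5.1]{MR} of the theorem of Martino and Rivi\`ere. Their constants depend on the total energy and the diameter, whereas ours do not. The compactness theorem that forms the second part of \cite{MR} is a separate result, which we do not reprove.

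Several ideas are borrowed. The observation that $\vII\in L^{(n,2)}$ places the curvature in $L^{(\frac n2,1)}$, and that this is what makes the metric continuous, is due to \cite{MR,MR2}. Formula \eqref{eq:Bochner} is an invariant form of the equation used by DeTurck--Kazdan \cite{DK}. Harmonic replacement of almost linear functions, and its study through the Bochner formula, are familiar from Jost--Karcher \cite{JK} and Cheeger--Colding \cite{CC}. Our induction on the radius is a direct counterpart of Anderson's argument by contradiction \cite{Anderson}. Mollification of Lipschitz maps into diffeomorphisms appears in \cite{Karcher,KT}, and Heinonen--Keith \cite{HK} relate smoothability to Sobolev and VMO conditions. Apart from textbook material, the only result we quote without proof is the linear $W^{2,p}$ estimate \eqref{eq:CZ}.

\subsubsection*{Organization of the paper.}
Section \ref{sec:setting} fixes the notation and records two standard lemmas. Section \ref{sec:chart} constructs one harmonic chart. Section \ref{sec:atlas} completes the proof of Theorem \ref{th:main}. The quantitative statements, which are not needed for Theorem \ref{th:main}, are proved in Section \ref{sec:size}.

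\section{Geometric and analytic setting}\label{sec:setting}

\subsection{Notations and Lorentz spaces}

Throughout, $n\geq3$ and $2^*=\frac{2n}{n-2}$. We write $\dr$ for derivatives in coordinates, $\nabla$ for covariant derivatives and $\delta$ for the identity matrix. Norms and integrals on subsets of $\Sigma$ refer to $g$. We fix a standard mollifier $\zeta_s$ supported in $\B_s$.

We use the spaces $L^{(p,q)}$ only for $1<p<\infty$ and $1\leq q<\infty$; see \cite{BS,Tartar} for the following facts. They increase with $q$, satisfy $L^{(p,p)}=L^p$, and are real interpolation spaces between Lebesgue spaces. Bounds in $L^{(p,q)}$ are preserved by mollification and by distributional limits. The norm of a fixed function on a set tends to $0$ with the measure of that set. We have
\begin{equation}\label{eq:Holder}
\|f_1f_2\|_{L^{(\frac n2,1)}}\leq C\|f_1\|_{L^{(n,2)}}\|f_2\|_{L^{(n,2)}}
\end{equation}
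and, on a ball,
\begin{equation}\label{eq:Sobolev}
W^{1,(p,q)}\hookrightarrow L^{(\frac{np}{n-p},q)}\quad(p<n),\qquad W^{2,(\frac n2,1)}\hookrightarrow W^{1,(n,1)}\hookrightarrow C^0 .
\end{equation}
Iterating the first embedding gives $\I_{\frac n2-1,2}\subset\I_{0,(n,2)}$ for even $n$.

\subsection{Weak immersions and their charts}

A Lipschitz map $F$ from a ball of $\R^n$ to $\R^m$ is called \emph{$\Lambda$-nondegenerate} if the singular values of $\dr F$ lie in $[\Lambda^{-1},\Lambda]$ almost everywhere. The next lemma is an instance of the principle that averages of a VMO map stay close to its range \cite{BN}; compare \cite{HKi} and \cite[Section IV.4.3]{LMR}.

\begin{lemma}\label{lm:affine}
Let $B\subset\R^n$ be a ball of radius $s$, let $F\in W^{2,n}(B;\R^m)$ and set $\kappa=\|\dr^2F\|_{L^n(B)}$. For $z$ in a subset of $B$ of positive measure, the matrix $A=\dr F(z)$ satisfies
\begin{equation}\label{eq:affine}
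\Big(\fint_B|\dr F-A|^{2n}\Big)^{\frac1{2n}}+\frac1s\osc_{y\in B}\big(F(y)-Ay\big)\leq C(n,m)\,\kappa .
\end{equation}
If $F$ is $\Lambda$-nondegenerate and $\kappa\leq c(n,m,\Lambda)$, then $F$ is $2\Lambda$-bi-Lipschitz on the concentric ball $\frac12B$, and each $F*\zeta_t$ is $2\Lambda$-nondegenerate where it is defined.
\end{lemma}

\begin{proof}
If $A$ is the mean of $\dr F$, then \eqref{eq:affine} follows from the Sobolev--Poincar\'e and Morrey inequalities. By Chebyshev's inequality, $\dr F(z)$ is within $C\kappa$ of this mean on a set of positive measure. This proves the first assertion. If $F$ is $\Lambda$-nondegenerate, we can choose $A$ with singular values in $[\Lambda^{-1},\Lambda]$.

For $x,y\in\frac12B$, apply this on the ball with diameter $[x,y]$, which lies in $B$. We get $|F(x)-F(y)-A(x-y)|\leq C\kappa|x-y|$, hence the bi-Lipschitz bound. Applied on the ball of centre $x$ and radius $t$, it gives $|\dr(F*\zeta_t)(x)-A|\leq C\kappa$, hence the last assertion.
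\end{proof}

Since $\kappa$ is small on small balls, every $\Lambda$-nondegenerate map of class $W^{2,n}_{\mathrm{loc}}$ is locally $2\Lambda$-bi-Lipschitz.

From now on we fix $\vPhi\in\I_{0,(n,2)}(\Sigma;\R^d)$. A \emph{chart} is a homeomorphism $\psi$ from an open subset of $\R^n$ onto an open subset of $\Sigma$ which, in smooth coordinates, is locally bi-Lipschitz and of class $W^{2,n}_{\mathrm{loc}}$. By the chain rule, this class of maps is stable under composition and inversion. A chart defined on $\B_r$ has \emph{radius} $r$ and \emph{centre} $\psi(0)$. A chart is \emph{harmonic} if the components of $\psi^{-1}$ are weak solutions of $\Delta_gu=0$.

Let $P$ be the orthogonal projection of $\R^d$ onto the tangent plane, and $\vH=\frac1n\mathrm{tr}_g\vII$. In every chart, the product rule in $W^{1,n}\cap L^\infty$ gives the usual formulas
\begin{equation}\label{eq:Gauss}
\dr^2_{ij}\vPhi=\Gamma_{ij}^k\,\dr_k\vPhi+\vII_{ij},\qquad\Delta_g\vPhi=n\vH,\qquad|dP|_g\leq C|\vII|_g .
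\end{equation}

We define $\dist(x,y)$ as the infimum of the lengths of $\vPhi\circ\gamma$ over all paths $\gamma$ from $x$ to $y$, and we denote its open balls by $B_g(x,r)$. Let $\psi$ be a chart of centre $x$ and radius $r$ such that $\vPhi\circ\psi$ is $\Lambda$-nondegenerate. By Lemma \ref{lm:affine}, $\vPhi\circ\psi$ multiplies lengths by a factor between $\frac1{2\Lambda}$ and $\Lambda$. Therefore
\begin{equation}\label{eq:balls}
B_g\big(x,\tfrac s{2\Lambda}\big)\subset\psi(\B_s)\subset B_g(x,\Lambda s)\qquad\text{for }0<s\leq r .
\end{equation}
In particular, $\dist$ induces the topology of $\Sigma$.

\subsection{A linear estimate}

Let $L=a^{ij}\dr^2_{ij}$, where $a$ is measurable, symmetric and $\Lambda^{-2}\delta\leq a\leq\Lambda^2\delta$. We recall the Calder\'on--Zygmund estimate for coefficients of small mean oscillation. For $1<p<\infty$, there exist $\gamma,\lambda_0,C>0$ depending only on $n,p,\Lambda$ such that, if the BMO seminorm of $a$ on $\R^n$ is at most $\gamma$, then
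\begin{equation}\label{eq:CZ}
\|f\|_{W^{2,p}(\R^n)}\leq C\|Lf-\lambda f\|_{L^p(\R^n)}\qquad\text{for all }\lambda\geq\lambda_0\text{ and }f\in W^{2,p}(\R^n).
\end{equation}
This goes back to Chiarenza--Frasca--Longo \cite{CFL}; for the form stated here see \cite{Krylov,DongKim}. We need a local version in Lorentz spaces.

\begin{lemma}\label{lm:linear}
Let $X$ be $L^{(n,2)}$ or $L^{(\frac n2,1)}$. If $a$ is defined on $\B_1$ and $\|\dr a\|_{L^n(\B_1)}\leq c(n,\Lambda)$, then every $f\in C^\infty(\overline{\B_1})$ satisfies
\[
\sum_{k=0}^2\|\dr^kf\|_{X(\B_{1/2})}\leq C(n,\Lambda)\big(\|Lf\|_{X(\B_1)}+\|f\|_{L^1(\B_1)}\big).
\]
\end{lemma}

\begin{proof}
Extend $a$ by $a(x)=a(x/|x|^2)$. This doubles $\int|\dr a|^n$, so $a$ is small in $\mathrm{BMO}(\R^n)$ by Poincar\'e's inequality. Write $X=L^{(p,q)}$ and fix $1<p_0<p<p_1<\infty$ with $\frac1{p_0}-\frac1{p_1}<\frac1n$. For a fixed large $\lambda$, estimate \eqref{eq:CZ} holds along the segment from $\delta$ to $a$, in $L^{p_0}$, in $L^{p_1}$ and in their intersection. The method of continuity thus gives compatible inverses of $L-\lambda$ on these spaces. By interpolation, \eqref{eq:CZ} holds with $X$ in place of $L^p$.

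Set $N(s)=\sum_{k\leq2}\|\dr^kf\|_{X(\B_s)}$ and let $\frac12\leq s<t\leq1$. A cut-off and the Gagliardo--Nirenberg inequality give, for some $\theta\in(0,1)$,
\[
N(s)\leq C\|Lf\|_{X(\B_1)}+\frac{C\|f\|_{W^{1,p_1}(\B_t)}}{(t-s)^2}\leq C\|Lf\|_{X(\B_1)}+\frac{C\,N(t)^\theta\|f\|_{L^1(\B_1)}^{1-\theta}}{(t-s)^2}.
\]
Young's inequality and the usual iteration \cite[Lemma 6.1]{Giusti} absorb $N(t)$.
\end{proof}

\section{Construction of one chart}\label{sec:chart}

We say that a chart $\psi$ of radius $r$ is a \emph{$(\Lambda,\eta)$-chart} if $\vPhi\circ\psi$ is $\Lambda$-nondegenerate and $\|\dr^2(\vPhi\circ\psi)\|_{L^{(n,2)}(\B_r)}\leq\eta$. We say that a chart $\vp\colon\Or\to\Sigma$ is \emph{$\sigma$-flat} if it is harmonic and $[\vp^*g-\delta]_{\Or}\leq\sigma$. Both notions are invariant under simultaneous dilation of $\R^n$ and $\R^d$. This section is devoted to the following result.

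\begin{theorem}\label{th:chart}
For every $\Lambda\geq1$, there exist $\eta_0,C>0$ depending only on $n,d,\Lambda$ with the following property. Let $0<\eta\leq\eta_0$, and assume that every point of $B_g(x_0,5r)$ is the centre of a $(\Lambda,\eta)$-chart of radius $r$. Then $x_0$ is the centre of a $C\eta^2$-flat chart of radius $2r$.
\end{theorem}

\subsubsection*{Ideas of the proof.}
Section \ref{sec:Gram} shows that if the Gram matrix of $n$ harmonic functions is close to $\delta$ in $L^1$, then it is close to $\delta$ in $W^{2,(\frac n2,1)}$. Section \ref{sec:replacement} produces such functions, and Section \ref{sec:inversion} inverts them.

\subsubsection*{Setting and notations.}
In this section, constants depend only on $n,d,\Lambda$, and $\eta_0$ is decreased finitely many times. We normalize $r=1$ and $\vPhi(x_0)=0$, and we set $\Omega=B_g(x_0,5)$.

\subsection{The Gram matrix of harmonic functions}\label{sec:Gram}

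\begin{lemma}\label{lm:Gram}
Let $\vPsi\colon\B_1\to\R^d$ be $\Lambda$-nondegenerate with $\|\dr^2\vPsi\|_{L^{(n,2)}(\B_1)}\leq\eta\leq\eta_0$, and let $g=g_{\vPsi}$. Let $u\in W^{1,2}(\B_1;\R^n)$ solve $\Delta_gu=0$, and set $G^{ab}=\langle du^a,du^b\rangle_g$. Then, for every constant matrix $A$,
\[
\|\dr^2u\|^2_{L^{(n,2)}(\B_{1/16})}+[G-\delta]_{\B_{1/16}}\leq C\Big(\eta^2\|\dr u\|^2_{L^2(\B_1)}+\|\dr u-A\|^2_{L^2(\B_1)}+\|G-\delta\|_{L^1(\B_1)}\Big).
\]
\end{lemma}

\begin{proof}
In the first two steps, we assume that $\vPsi$ and $u$ are smooth on $\overline{\B_1}$.

\medskip
\textit{Step 1: An estimate involving $M=\sup_{\B_1}|\dr u|$.}
Let $L=g^{ij}\dr^2_{ij}=\Delta_g+g^{ij}\Gamma_{ij}^k\dr_k$. Since $|\dr g|\leq C|\dr^2\vPsi|$, Lemma \ref{lm:linear} applies to $L$. The Gauss equation gives $|\Ric|\leq C|\dr^2\vPsi|^2$, and we have $|\dr G|\leq C|\nabla^2u||\dr u|$. Together with \eqref{eq:Bochner}, this yields
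\[
|Lu|\leq CM|\dr^2\vPsi|,\qquad|LG|\leq C\big(|\dr^2u|+M|\dr^2\vPsi|\big)^2 .
\]
Apply Lemma \ref{lm:linear} in $L^{(n,2)}$ to $u(x)-Ax$ minus its mean. By Poincar\'e's inequality,
\[
\|\dr^2u\|_{L^{(n,2)}(\B_{1/2})}\leq C\big(\eta M+\|\dr u-A\|_{L^2(\B_1)}\big).
\]
By \eqref{eq:Holder}, the square of the right-hand side controls $LG$ in $L^{(\frac n2,1)}(\B_{1/2})$. Now apply Lemma \ref{lm:linear} on $\B_{1/2}$ to $G-G_0$, where $G_0$ is any constant matrix. With \eqref{eq:Sobolev}, we obtain
\begin{equation}\label{eq:apriori}
\|\dr^2u\|^2_{L^{(n,2)}(\B_{1/4})}+[G-G_0]_{\B_{1/4}}\leq C\Big(\eta^2M^2+\|\dr u-A\|^2_{L^2(\B_1)}+\|G-G_0\|_{L^1(\B_1)}\Big).
\end{equation}

\textit{Step 2: Removing $M$.}
Take $A=0$ and $G_0=0$. Since $|G|$ is comparable to $|\dr u|^2$, we get $|\dr u(0)|\leq C\eta M+C\|\dr u\|_{L^2(\B_1)}$. The hypotheses are scale invariant, so on the ball $B$ of centre $x\in\B_1$ and radius $s=\frac12(1-|x|)$ this reads
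\[
|\dr u(x)|\leq C\eta\sup_B|\dr u|+Cs^{-\frac n2}\|\dr u\|_{L^2(\B_1)} .
\]
Let $K=\sup_{y\in\B_1}(1-|y|)^{\frac n2}|\dr u(y)|<\infty$. Then $\sup_B|\dr u|\leq Ks^{-\frac n2}$, hence $K\leq C\eta K+C\|\dr u\|_{L^2(\B_1)}$. For $\eta_0$ small, we conclude that $\sup_{\B_{1/2}}|\dr u|\leq C\|\dr u\|_{L^2(\B_1)}$. Using \eqref{eq:apriori} on $\B_{1/2}$ with $G_0=\delta$ proves the lemma in the smooth case, with $\B_{1/8}$ in place of $\B_{1/16}$.

\medskip
\textit{Step 3: The general case.}
By Lemma \ref{lm:affine}, the maps $\vPsi_k=\vPsi*\zeta_{1/k}$ are smooth and $2\Lambda$-nondegenerate on $\overline{\B_{3/4}}$ for $k>4$. Their second derivatives are bounded by $C\eta$ in $L^{(n,2)}$, and their metrics $g_k$ converge to $g$ almost everywhere. Let $u_k\in u+W_0^{1,2}(\B_{3/4})$ solve $\Delta_{g_k}u_k=0$. Testing the equations of $u$ and $u_k$ with $u_k-u$ gives
\[
\|\dr(u_k-u)\|_{L^2(\B_{3/4})}\leq C\big\||g_k-g|\,|\dr u|\big\|_{L^2(\B_{3/4})}\longrightarrow0
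\]
by dominated convergence. Hence the Gram matrices converge to $G$ in $L^1(\B_{3/4})$. We apply the smooth case to $(\vPsi_k,u_k)$ on $\overline{\B_{1/2}}$ and let $k\to\infty$.
\end{proof}

\subsection{Harmonic replacement of a projection}\label{sec:replacement}

Let $\tau=\frac1{32\Lambda}$, and complete $x_0$ to a maximal family $x_0,\dots,x_N$ of points of $\Omega$ at mutual distance at least $\tau$. Let $\psi_i$ be a $(\Lambda,\eta)$-chart of centre $x_i$ and radius $1$. Set $U_i=\psi_i(\B_1)$ and $U=\bigcup_iU_i$. By \eqref{eq:balls}, the sets $\psi_i(\B_{1/16})$ cover $\Omega$, and $|\vPhi|\leq5+\Lambda$ on $U$.

\begin{claim}\label{cl:Poincare}
We have $N\leq C$. Moreover, for $f\in W^{1,2}(\Sigma)$ with mean $\bar f$ on $U$, and for $w\in W^{1,2}_0(U)$,
\[
\|f-\bar f\|_{L^{2^*}(U)}\leq C\|df\|_{L^2(U)},\qquad\|w\|_{L^{2^*}(U)}\leq C\|dw\|_{L^2(U)} .
\]
\end{claim}

\begin{proof}
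The balls $B_g(x_j,\tau/2)$ are disjoint and have volume at least $C^{-1}$, by \eqref{eq:balls}. Call $i$ and $j$ neighbours if $\dist(x_i,x_j)\leq3\tau$. In that case $B_g(x_j,\tau/2)\subset U_i\cap U_j$. Since $\vol_g(U_i)\leq C$, each index has at most $C$ neighbours. A path of length less than $5$ from $x_0$ to $x_i$ stays in $\Omega$. Cutting it into arcs of length at most $\tau$, we join $0$ to $i$ in at most $5/\tau+1$ steps between neighbours. Hence $N\leq C$. In particular,
\begin{equation}\label{eq:U}
C^{-1}\leq\vol_g(U)\leq C,\qquad\|\vII\|_{L^n(U)}\leq C\eta .
\end{equation}
The Euclidean Sobolev--Poincar\'e inequality holds on each $U_i$. Neighbouring sets overlap in volume at least $C^{-1}$, so the means of $f$ on them differ by at most $C\|df\|_{L^2(U)}$. The first inequality follows.

For the second, we may assume that $w$ is Lipschitz with compact support in $U$. Testing $\Delta_g\vPhi=n\vH$ with $w^2\vPhi$ gives
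\[
n\int_Uw^2=-2\int_Uw\,\vPhi\cdot\langle dw,d\vPhi\rangle_g-n\int_Uw^2\,\vH\cdot\vPhi\leq C\|w\|_{L^2}\big(\|dw\|_{L^2}+\eta\|w\|_{L^{2^*}}\big).
\]
With the first inequality, we get $\|w\|_{L^{2^*}}\leq C\|dw\|_{L^2}+C\|w\|_{L^2}\leq C\|dw\|_{L^2}+C\eta\|w\|_{L^{2^*}}$. The last term is absorbed.
\end{proof}

\begin{claim}\label{cl:u}
There exists a harmonic $u\in W^{1,2}(U;\R^n)$, with Gram matrix $G$, such that for every $i$,
\[
\|\dr^2(u\circ\psi_i)\|_{L^{(n,2)}(\B_{1/16})}\leq C\eta,\qquad[G\circ\psi_i-\delta]_{\B_{1/16}}\leq C\eta^2 .
\]
\end{claim}

\begin{proof}
By \eqref{eq:Gauss}, \eqref{eq:U} and Claim \ref{cl:Poincare}, we have $\|P-\bar P\|_{L^2(U)}\leq C\eta$. Hence some value $P_0$ of $P$ satisfies $\|P-P_0\|_{L^2(U)}\leq C\eta$. Let $\vec e_1,\dots,\vec e_n$ be an orthonormal basis of the range of $P_0$. Set
\[
v^a=\vec e_a\cdot\vPhi,\qquad\vnu_a=\vec e_a-P\vec e_a=(P_0-P)\vec e_a .
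\]
Then $\|\vnu_a\|_{L^2(U)}\leq C\eta$. Since $\vH$ is normal, the defects of orthonormality and of harmonicity of $v$ are both quadratic:
\[
\langle dv^a,dv^b\rangle_g=\delta^{ab}-\vnu_a\cdot\vnu_b,\qquad\Delta_gv^a=n\,\vH\cdot\vnu_a .
\]
By Claim \ref{cl:Poincare} and the Lax--Milgram theorem, there exists $w\in W_0^{1,2}(U;\R^n)$ such that $u=v+w$ is harmonic. Testing with $w$ gives
\[
\|dw\|^2_{L^2}=n\sum_a\int_U(\vH\cdot\vnu_a)\,w^a\leq C\sum_a\|\vH\|_{L^n}\|\vnu_a\|_{L^2}\|w\|_{L^{2^*}}\leq C\eta^2\|dw\|_{L^2}.
\]
Thus $\|dw\|_{L^2(U)}\leq C\eta^2$, and consequently $\|G-\delta\|_{L^1(U)}\leq C\eta^2$ and $\|du\|_{L^2(U)}\leq C$. If $A_i$ is the mean of $\dr(v\circ\psi_i)$ on $\B_1$, Poincar\'e's inequality gives $\|\dr(u\circ\psi_i)-A_i\|_{L^2(\B_1)}\leq C\eta$. We conclude by Lemma \ref{lm:Gram}, applied to $\vPhi\circ\psi_i$ and $u\circ\psi_i$.
\end{proof}

\subsection{Inverting the harmonic map}\label{sec:inversion}

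\begin{proof}[Proof of Theorem \ref{th:chart}]
For $\eta_0$ small, Claim \ref{cl:u} gives $\frac12\delta\leq G\leq2\delta$ on each $\psi_i(\B_{1/16})$. Hence $u\circ\psi_i$ is $2\Lambda$-nondegenerate and of class $W^{2,n}$ on $\B_{1/16}$. It is locally bi-Lipschitz by Lemma \ref{lm:affine}, and open by invariance of domain. So $u\colon\Omega\to\R^n$ is a local homeomorphism. Its local inverses are harmonic charts, in which the metric is $G^{-1}\leq2\delta$.

Subtract a constant so that $u(x_0)=0$. We continue the inverse along rays, as in \cite{John}. For $y\in\B_2$, any partial lift of the segment $[0,y]$ starting at $x_0$ has length at most $\sqrt2|y|<3$. It therefore has a limit in the compact set $\overline{B_g(x_0,3)}\subset\Omega$, and can be continued. Thus the whole segment lifts, and we call $\vp(y)$ the endpoint. The lift is obtained from finitely many local inverses of $u$, and the same ones lift all nearby segments. Hence $\vp$ coincides near each point with a local inverse of $u$. It is injective because $u\circ\vp=\mathrm{id}$. So $\vp\colon\B_2\to\Omega$ is a harmonic chart of centre $x_0$, and $\vp^*g=(G\circ\vp)^{-1}$.

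Write $u_i=u\circ\psi_i$ and $G_i=G\circ\psi_i$. On $\vp^{-1}(\psi_i(\B_{1/16}))$, the map $T_i=\psi_i^{-1}\circ\vp$ is injective and $\dr T_i=(\dr u_i)^{-1}\circ T_i$. By the chain rule,
\[
|\dr(G\circ\vp)|\leq C|\dr G_i|\circ T_i,\qquad|\dr^2(G\circ\vp)|\leq C\big(|\dr^2G_i|+|\dr G_i||\dr^2u_i|\big)\circ T_i .
\]
The Jacobian of $T_i$ is bounded below in absolute value, so composition with $T_i$ is bounded on Lorentz spaces. Using Claim \ref{cl:u} and \eqref{eq:Holder}, and summing over $i\leq N\leq C$, we obtain $[G\circ\vp-\delta]_{\B_2}\leq C\eta^2$. By \eqref{eq:Holder} again, the inverse matrix satisfies the same bound.
\end{proof}

\section{Atlas for weak immersions}\label{sec:atlas}

Theorem \ref{th:main} is the conjunction of the three statements of this section, since $\Sigma$ is compact and the metric is continuous in a $\sigma$-flat chart by \eqref{eq:Sobolev}.

\subsection{Charts and transition functions}

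\begin{lemma}\label{lm:existence}
For every $\sigma>0$, there exists $s>0$ such that each point of $\Sigma$ is the centre of a $\sigma$-flat chart of radius $s$.
\end{lemma}

\begin{proof}
Cover $\Sigma$ by finitely many smooth coordinate balls, each relatively compact in a coordinate patch. In these coordinates, $\vPhi$ is $\Lambda$-nondegenerate for some $\Lambda$, and the $L^{(n,2)}$ norm of $\dr^2\vPhi$ is uniformly small on small balls. Given $\eta>0$, we translate and restrict these coordinates to find $r>0$ such that each point is the centre of a $(\Lambda,\eta)$-chart of radius $r$. We apply Theorem \ref{th:chart} with $\eta\leq\eta_0$ and $C\eta^2\leq\sigma$.
\end{proof}

\begin{lemma}\label{lm:transition}
Let $\vp_\alpha,\vp_\beta$ be $\sigma$-flat charts with $\sigma\leq\frac12$. Then $T=\vp_\beta^{-1}\circ\vp_\alpha$ is of class $C^1$ and, on its domain,
\[
\|\dr_iT\cdot\dr_jT-\delta_{ij}\|_{L^\infty}+\|\dr^2T\|_{L^{(n,1)}}+\|\dr^3T\|_{L^{(\frac n2,1)}}\leq C(n)\,\sigma .
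\]
\end{lemma}

\begin{proof}
The identity $\vp_\alpha^*g=T^*(\vp_\beta^*g)$ gives the first bound, and shows that the singular values of $\dr T$ lie in $[\frac12,2]$. Differentiate $\vPhi\circ\vp_\alpha=(\vPhi\circ\vp_\beta)\circ T$ twice and take tangential parts. We obtain the transformation law of the Christoffel symbols,
\[
\dr^2_{ij}T^k=(\Gamma_\alpha)_{ij}^l\,\dr_lT^k-\big((\Gamma_\beta)^k_{pq}\circ T\big)\,\dr_iT^p\,\dr_jT^q .
\]
Composition with $T$ is bounded on Lorentz spaces, so the second bound follows, and $T$ is $C^1$ by \eqref{eq:Sobolev}. Differentiating once more and using \eqref{eq:Holder} gives the third bound.
\end{proof}

\subsection{The diffeomorphism}

If $g$ is discontinuous in the initial coordinates, the identity cannot be a $C^1$ diffeomorphism between the two structures. We show that its mollifications are.

\begin{proposition}\label{pr:diffeo}
Let $\Sigma'$ be the $C^1$ manifold defined by a finite atlas $(\vp_\alpha)$ of $\frac12$-flat charts of $\Sigma$. Then $\Sigma'$ is $C^1$-diffeomorphic to $\Sigma$.
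\end{proposition}

\begin{proof}
Embed $\Sigma$ smoothly in some $\R^m$, and let $\pi$ be the nearest point projection from a tubular neighbourhood onto $\Sigma$. Let $j\colon\Sigma'\to\Sigma\subset\R^m$ be the identity map. The maps $j_\alpha=j\circ\vp_\alpha$ are of class $W^{2,n}_{\mathrm{loc}}$. Since $g$ is comparable to a smooth metric, they are locally $\Lambda$-nondegenerate for some fixed $\Lambda$. Let $(\chi_\alpha)$ be a $C^1$ partition of unity on $\Sigma'$ subordinate to the atlas. For small $s>0$, define
\[
J_s=\sum_\alpha\chi_\alpha\,J_{\alpha,s}\in C^1(\Sigma';\R^m),\qquad J_{\alpha,s}=(j_\alpha*\zeta_s)\circ\vp_\alpha^{-1}.
\]
We have $J_{\alpha,s}=j+O(s)$ on the support of $\chi_\alpha$. Hence $F_s=\pi\circ J_s\colon\Sigma'\to\Sigma$ is well defined, of class $C^1$, and homotopic to the identity through $\pi((1-t)j+tJ_s)$.

Fix $x\in\Sigma'$. We consider only the indices $\alpha$ with $x\in\operatorname{supp}\chi_\alpha$, set $y_\alpha=\vp_\alpha^{-1}(x)$, and single out one such index $\beta$. By compactness of the supports, all error terms below are uniform in $x$ as $s\to0$. Lemma \ref{lm:affine} provides a point $z$ with $|z-y_\beta|<2s$ and a matrix $A=\dr j_\beta(z)$, with singular values in $[\Lambda^{-1},\Lambda]$ and range $T_{j_\beta(z)}\Sigma$, such that
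\[
j_\beta(y)=j(x)+A(y-y_\beta)+o(s)\qquad\text{for }|y-y_\beta|<2s .
\]
The map $T=\vp_\beta^{-1}\circ\vp_\alpha$ is $C^1$ and locally $2$-Lipschitz, and $j_\alpha=j_\beta\circ T$. Therefore
\[
j_\alpha(y)=j(x)+A\,\dr T(y_\alpha)(y-y_\alpha)+o(s)\qquad\text{for }|y-y_\alpha|<s .
\]
Since $\|\dr\zeta_s\|_{L^1}=C/s$, we get $\dr(j_\alpha*\zeta_s)(y_\alpha)=A\,\dr T(y_\alpha)+o(1)$. In other words, in the chart $\vp_\beta$ we have $dJ_{\alpha,s}(x)=A+o(1)$, with the same $A$ for all $\alpha$. As $\sum_\alpha d\chi_\alpha=0$, it follows that, at $x$,
\[
dJ_s=\sum_\alpha\chi_\alpha\,dJ_{\alpha,s}+\sum_\alpha(J_{\alpha,s}-j)\,d\chi_\alpha=A+o(1).
\]
Moreover $J_s(x)=j_\beta(z)+O(s)$ and $d\pi(j_\beta(z))A=A$. Hence $dF_s(x)=A+o(1)$, which is injective for small $s$.

So $F_s$ is a local $C^1$ diffeomorphism between closed manifolds. Being homotopic to the identity, it maps each component to itself, as a covering which is surjective on fundamental groups. Such a covering has one sheet, so $F_s$ is a diffeomorphism.
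\end{proof}

This completes the proof of Theorem \ref{th:main}.

\section{Size and shape of the charts}\label{sec:size}

In this section, constants depend only on $n$ and $d$. We prove Theorem \ref{th:size} and deduce the following form of \cite[Theorem 5.1]{MR}.

\begin{theorem}\label{th:Atlas}
Let $n\geq4$ be even, $\vPhi\in\I_{\frac n2-1,2}(\Sigma;\R^d)$ and $0<\eps\leq\eps_0(n,d)$. Let $r>0$ be such that $\Er\big(\vPhi;\vPhi^{-1}(\B^d(\vec p,r))\big)\leq\eps^n$ for every ball $\B^d(\vec p,r)\subset\R^d$. Then there exist an atlas $(\vp_\alpha\colon\Or_\alpha\to U_\alpha)_{\alpha\in\mathcal A}$ of $\Sigma$, points $\vec p_\alpha\in\R^d$ and radii $r_\alpha\in[\frac r{40},\frac r{20}]$ with the following properties.
\begin{enumerate}
\item Each $\vp_\alpha$ is harmonic and $[\vp_\alpha^*g-\delta]_{\Or_\alpha}\leq C\eps^2$. Moreover,
\[
\Or_\alpha=\{s\omega:\omega\in\s^{n-1},\ 0\leq s<r_\alpha t_\alpha(\omega)\},\qquad\eps^{-1}\|t_\alpha-1\|_{C^1}+\|t_\alpha\|_{W^{2,n}}\leq C .
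\]
In particular, $y\mapsto y/t_\alpha(y/|y|)$ is a $C$-bi-Lipschitz map from $\Or_\alpha$ onto $\B_{r_\alpha}$ and a $W^{2,n}$ diffeomorphism between the boundaries.
\item The set $U_\alpha$ is a connected component of $\vPhi^{-1}(\B^d(\vec p_\alpha,r_\alpha))$, on which $\vPhi$ is injective. For some linear isometry $I_\alpha\colon\R^n\to\R^d$,
\[
\vPhi(\dr U_\alpha)=\big\{\vec p_\alpha+r_\alpha\big(I_\alpha\omega+\vphi_\alpha(\omega)\big):\omega\in\s^{n-1}\big\},\qquad\eps^{-1}\|\vphi_\alpha\|_{C^1}+\|\vphi_\alpha\|_{W^{2,n}}\leq C .
\]
\item The transition maps take values in $\B_r$ and satisfy the estimate of Lemma \ref{lm:transition} with $\sigma=C\eps^2$.
\item The $C^1$ manifold defined by the atlas is $C^1$-diffeomorphic to $\Sigma$.
\item The number of charts is at most $C\,\Er(\vPhi;\Sigma)\,\diam(\vPhi(\Sigma))^n\,r^{-n}$.
\end{enumerate}
\end{theorem}

Every sufficiently small $r$ satisfies the hypothesis. Indeed, $\vPhi$ is locally bi-Lipschitz and $\Sigma$ is compact, so the preimages of small balls have uniformly small volume.

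\subsection{Doubling the radius}

\begin{proof}[Proof of Theorem \ref{th:size}]
We may assume $\eps_0\leq\frac12$.

\medskip
\textit{Step 1: An $\eps$-flat chart $\vp\colon\B_s\to B_g(x_0,r)$ is a $(2,C_1\eps)$-chart, with $C_1=C_1(n,d)$.}
The map $\vPhi\circ\vp$ is $2$-nondegenerate. By \eqref{eq:Gauss}, it suffices to bound $|\vII|_g\circ\vp$ by $C\eps$ in $L^{(n,2)}(\B_s)$. This is immediate in case (a).

In case (b), rescale so that $s=1$, and set $f_i=|\nabla^i\vII|_g\circ\vp$ and $p_i=\frac n{i+1}$. Then $\|f_i\|_{L^{p_i}}\leq C\eps$ for $i\leq\frac n2-1$. For $i\leq\frac n2-2$, the Sobolev and H\"older inequalities show that the components of $\nabla^i\vII$ in the initial coordinates lie in $W^{1,p_{i+1}}$. Kato's inequality therefore applies, and gives $|\dr f_i|\leq2f_{i+1}$. By \eqref{eq:Sobolev},
\[
\|f_i\|_{L^{(p_i,2)}(\B_1)}\leq C\|f_{i+1}\|_{L^{(p_{i+1},2)}(\B_1)}+C\|f_i\|_{L^{p_i}(\B_1)} .
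\]
Since $p_{\frac n2-1}=2$, descending induction gives $\|f_0\|_{L^{(n,2)}(\B_1)}\leq C\eps$.

\medskip
\textit{Step 2: Induction.}
Consider the statement
\[
(H_s)\qquad\text{every $x$ with $\dist(x,x_0)\leq r-5s$ is the centre of an $\eps$-flat chart of radius $s$.}
\]
By Lemma \ref{lm:existence}, it holds for $s=2^{-k}r/5$ if $k\geq1$ is large enough. Assume $(H_s)$ for some $s\leq r/10$. By \eqref{eq:balls}, the charts it provides take values in $B_g(x_0,r)$, so they are $(2,C_1\eps)$-charts. If $\dist(x,x_0)\leq r-10s$, then every point of $B_g(x,5s)$ is the centre of such a chart. For $\eps_0$ small, Theorem \ref{th:chart} with $\Lambda=2$ gives a $C_2\eps^2$-flat chart of centre $x$ and radius $2s$, where $C_2=C_2(n,d)$. If $C_2\eps_0\leq1$, this proves $(H_{2s})$.

After $k$ steps, we obtain a $C_2\eps^2$-flat chart of centre $x_0$ and radius $r/5$. It is a $(2,C_1\eps)$-chart by Step 1, and Lemma \ref{lm:affine} gives the bi-Lipschitz property on $\B_{r/10}$.
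\end{proof}

\subsection{Slices by round spheres}

Once the charts are known, slices by spheres can be described by a computation in $\R^n$. We identify $\R^n$ with $\R^n\times\{0\}\subset\R^d$.

\begin{lemma}\label{lm:slice}
Let $\vPsi(y)=y+\vxi(y)$ be a $2$-Lipschitz map from $\B_8$ to $\R^d$, with $\|\vxi\|_{W^{2,n}(\B_8)}\leq\eps$ and $\eps$ small. Then there exist $\rho\in[1,2]$ and $t\colon\s^{n-1}\to(\frac12,3)$ such that $|\vPsi(s\omega)|-\rho$ has the sign of $s-t(\omega)$ for all $\omega\in\s^{n-1}$ and $0\leq s<4$. Moreover, the functions $t-\rho$ and $\omega\mapsto\vPsi(t(\omega)\omega)-\rho\omega$ are bounded by $C\eps$ in $C^1(\s^{n-1})$ and by $C$ in $W^{2,n}(\s^{n-1})$.
\end{lemma}

\begin{proof}
Assume first that $\vPsi$ is smooth; we only use the hypotheses on $\B_5$. Let $\mu$ be the image under $|\vPsi|$ of the measure $|\dr^2\vxi|^n\,dy$ on $\B_4$. By the weak type estimate for the maximal function, there exists $\rho\in[1,2]$ with
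\begin{equation}\label{eq:maximal}
\mu\big((\rho-s,\rho+s)\big)\leq C\eps^ns\qquad\text{for all }s>0 .
\end{equation}
Let $S=\{y\in\B_4:|\vPsi(y)|=\rho\}$. Since $|\vxi|\leq C\eps$, every ray from the origin meets $S$, and $|y|=\rho+O(\eps)$ on $S$.

Let $y\in S$ and $s\leq1$. As $\vPsi$ is $2$-Lipschitz, \eqref{eq:maximal} gives $\|\dr^2\vxi\|_{L^n(y+\B_s)}\leq C\eps s^{1/n}$. Hence the means of $\dr\vxi$ on $y+\B_s$ and $y+\B_{s/2}$ differ by at most $C\eps s^{1/n}$. Summing over dyadic scales shows that all these means are $O(\eps)$. By \eqref{eq:affine} when $|z-y|\leq1$, and by $|\vxi|\leq C\eps$ otherwise,
\begin{equation}\label{eq:cone}
|\vxi(z)-\vxi(y)|\leq C\eps|z-y|\qquad\text{for all }y\in S,\ z\in\B_4 .
\end{equation}
Write $y=t\omega$ with $|\omega|=1$. Since $\omega=\vPsi(y)/\rho+O(\eps)$, estimate \eqref{eq:cone} gives
\[
|\vPsi(s\omega)|=|\rho+s-t|+O(\eps|s-t|)\qquad\text{for }0\leq s<4 .
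\]
As $t=\rho+O(\eps)$, this proves the assertion on the sign. In particular, $t=t(\omega)$ is unique.

By \eqref{eq:cone}, we have $|\dr\vxi|\leq C\eps$ on $S$, so the gradient of $|\vPsi|$ at $t(\omega)\omega$ is $\omega+O(\eps)$. By the implicit function theorem, $t$ is smooth and $\|t-\rho\|_{C^1}\leq C\eps$. Dividing \eqref{eq:maximal} by $s$ and letting $s\to0$, the coarea formula gives $\|\dr^2\vxi\|_{L^n(S)}\leq C\eps$. Differentiating $|\vPsi(t(\omega)\omega)|=\rho$ twice bounds the Hessian of $t$ by $C(1+|\dr^2\vxi|(t\omega))$. Hence $\|t\|_{W^{2,n}}\leq C$. The bounds on $\vPsi(t\omega)-\rho\omega=(t-\rho)\omega+\vxi(t\omega)$ follow by the chain rule.

In general, we apply this to mollifications of $\vPsi$, which converge uniformly. The embedding $W^{2,n}(\s^{n-1})\hookrightarrow C^1(\s^{n-1})$ is compact. So along a subsequence the radii converge, and the two functions of the statement converge in $C^1$ and weakly in $W^{2,n}$. Their bounds pass to the limit. So do the identity $|\vPsi(y)|=\rho$ and estimate \eqref{eq:cone} at the points $y=t(\omega)\omega$, which give the assertion on the sign as before.
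\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Atlas}]
Rescale so that $r=40$, and let $x\in\Sigma$. Since $B_g(x,r)\subset\vPhi^{-1}(\B^d(\vPhi(x),r))$, Theorem \ref{th:size} gives a $C\eps^2$-flat chart $\vp_x\colon\B_8\to\Sigma$ of centre $x$. The map $\vPsi=\vPhi\circ\vp_x-\vPhi(x)$ is $2$-Lipschitz, and injective on $\B_4$. The matrix $A$ that Lemma \ref{lm:affine} associates with $\vPsi$ on $\B_8$ can be chosen within $C\eps^2$ of a linear isometry. After an orthogonal transformation of $\R^d$, Lemma \ref{lm:slice} thus applies, with $C\eps$ in place of $\eps$.

Let $\rho$ be the radius it provides, $\Or_x=\{y\in\B_4:|\vPsi(y)|<\rho\}$ and $U_x=\vp_x(\Or_x)$. The set $U_x$ is open and connected, and $|\vPhi-\vPhi(x)|=\rho$ on $\dr U_x=\vp_x(\dr\Or_x)$. So $U_x$ is a component of $\vPhi^{-1}(\B^d(\vPhi(x),\rho))$, and the restriction of $\vp_x$ to $\Or_x$ satisfies items 1 and 2.

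By \eqref{eq:balls}, $U_x$ contains $B_g(x,\frac18)$. A maximal family $(x_\alpha)_{\alpha\in\mathcal A}$ of points at mutual distance at least $\frac18$ therefore yields a finite atlas. Items 3 and 4 follow from Lemma \ref{lm:transition} and Proposition \ref{pr:diffeo}. The balls $B_g(x_\alpha,\frac1{16})$ are disjoint and have volume at least $C^{-1}$, so the number of charts is at most $C\vol_g(\Sigma)$. Finally, let $\vec p\in\vPhi(\Sigma)$ and $D=\diam(\vPhi(\Sigma))$. Testing $\Delta_g\vPhi=n\vH$ with $\vPhi-\vec p$ gives
\[
\vol_g(\Sigma)=-\int_\Sigma\vH\cdot(\vPhi-\vec p\,)\leq D\,\|\vH\|_{L^n(\Sigma)}\,\vol_g(\Sigma)^{1-\frac1n}.
\]
Hence $\vol_g(\Sigma)\leq D^n\,\Er(\vPhi;\Sigma)$, which proves item 5.
\end{proof}

\end{document}
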